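# One maximum principle for the Orlicz–Minkowski Gauss curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Lu on the long-time existence and subconvergence of a Gauss curvature flow for the even Orlicz–Minkowski problem. Both bounds on the principal curvatures follow from one application of the maximum principle to one smooth scalar function. A single use of Fatou's lemma replaces the two cases of the $C^0$ estimate and proves the theorem under a weaker hypothesis.

## 1. Introduction

Let $n\ge2$ and $S=\mathbb S^{n-1}$. Integrals without a domain are over $S$. Let $f\in C^\infty(S)$ and $\varphi\in C^\infty(0,\infty)$ be positive. Liu and Lu [LL] studied the flow of closed convex hypersurfaces $M_t=X(S,t)\subset\mathbb R^n$ given by

$$
\partial_tX=X-\eta(t)\,f(\nu)\,\frac{\langle X,\nu\rangle}{\varphi(\langle X,\nu\rangle)}\,\mathcal K\,\nu,
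\qquad
\eta(t)=\frac{nV(t)}{\int fh/\varphi(h)},
\tag{1}
$$

with $X(\cdot,0)=X_0$. Here $\nu$, $\mathcal K$ and $h$ are the outer unit normal, Gauss curvature and support function of $M_t$, and $V(t)$ is the enclosed volume. (In [LL], $nV$ is written as the integral of the $n$-th power of the radial function.)

**Theorem.** *Suppose that $f$ is even and that*

$$
\lim_{s\to0^+}s^n\int_s^1\frac{d\tau}{\varphi(\tau)}=0. \tag{H}
$$

*Let $X_0$ be a smooth embedding of $S$ onto an origin-symmetric, uniformly convex hypersurface $M_0$. Then (1) has a unique smooth solution for all $t\ge0$. Every sequence $t_j\to\infty$ has a subsequence along which $M_t$ converges in $C^\infty$ to a smooth, closed, origin-symmetric, uniformly convex hypersurface. The support function of the limit solves*

$$
\gamma\,\varphi(h)\det(\nabla^2h+hI)=f \tag{2}
$$

*for some constant $\gamma>0$.*

### Previous results

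The main theorem of [LL] gives existence, uniqueness and convergence along some sequence of times under either of the following assumptions.

* **(A)** $\int_0^1d\tau/\varphi<\infty$ and $\int_1^\infty d\tau/\varphi=\infty$.
* **(B)** $\int_s^\infty d\tau/\varphi\le Ns^p$ for small $s$, for some $N>0$ and $p\in(-n,0)$.

Each implies (H), so the theorem above contains that result in full.

Equation (2) had been solved variationally by Haberl, Lutwak, Yang and Zhang [HLYZ] under (A), and by Bianchi, Böröczky and Colesanti [BBC] under (B) with further assumptions on $\varphi$. Flows for $\varphi(s)=s^{1-p}$ were studied by Bryan, Ivaki and Scheuer [BIS1] and by Sheng and Yi [SY]. An expanding flow for general $\varphi$ is treated in [BIS2] under four alternative hypotheses. Chen, Liu, Lu and Xiang [CLLX] extend case (A) to the dual Orlicz–Minkowski problem.

Most of the work in [LL] is the curvature estimate, which has two stages. First, $\mathcal K$ is bounded using the quotient $-h_t/(h-\varepsilon_0)$ of Tso [T]. Then the principal radii are bounded using the Pogorelov-type function

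$$\log\lambda_{\max}(\nabla^2h+hI)-A\log h+B|\nabla h|^2 .$$

All the proofs I know for this flow and its close relatives likewise treat the Gauss curvature and the principal curvatures by separate maximum principle arguments. See [BIS1, BIS2, CLLX] and, for a recent example, [G].

### What is new

**One curvature estimate.** We apply the maximum principle once, to

$$
\frac{\Delta h-h_t+nh}{h-\varepsilon\sqrt{h^2+|\nabla h|^2}} .
$$

The numerator is a sum of $n$ positive numbers whose product is prescribed by the flow. An upper bound for the sum therefore bounds each of them from above and below. The denominator is a barrier that produces two good terms at once: the sum of the principal radii and the sum of the principal curvatures. No prior bound on $\mathcal K$ is needed, no eigenvalue is differentiated, and no third-derivative terms have to be balanced.

**One $C^0$ estimate.** There are no cases, and no condition on $\varphi$ at infinity.

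Several ingredients are borrowed. Dividing by a perturbation of $h$ is Tso's idea. Barriers involving $|X|^2$ are common [BIS2], and estimating the sum of the principal radii is classical for the elliptic Minkowski problem. Energy identities like (12) below appear in [LSW, BIS2]. The use of the polar volume in the $C^0$ estimate follows Chou and Wang [CW].

Apart from standard formulas for support functions, we quote only linear Schauder theory and the parabolic Evans–Krylov estimate. These are the standard parabolic tools on which the earlier proofs also rely. The appendix states them and gives their routine application.

## 2. The scalar equation

Put $m=n-1$. For a function $u$ on $S$, let $b[u]=\nabla^2u+uI$. Call $h$ *admissible* if $h>0$ and $b=b[h]$ is positive definite. Smooth admissible functions are exactly the support functions of smooth, closed, uniformly convex hypersurfaces enclosing the origin.

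The eigenvalues $\lambda_1,\dots,\lambda_m$ of $b$ are the principal radii, and $\mathcal K=1/\det b$. Write $(b^{ij})=b^{-1}$ and

$$
\sigma=\sum_i\lambda_i=\Delta h+mh,\qquad H=\sum_i\lambda_i^{-1},\qquad Y=\nabla h+hx,\qquad r=|Y| .
$$

Here $Y(x)$ is the point of the hypersurface with normal $x$. In particular, $h\le r\le\max h$ and $|\nabla h|\le r$.

We recall some standard formulas [U, S], in a local orthonormal frame $e_i$ on $S$. The tensor $\nabla_kb_{ij}$ is totally symmetric, and

$$
Y_i=b_{ij}e_j,\qquad Y_{ij}=(\nabla_kb_{ij})e_k-b_{ij}x. \tag{3}
$$

This symmetry and the Ricci identity give $\Delta b=\nabla^2\sigma+mb-\sigma I$. Since $\Delta h=\sigma-mh$, this says

$$
b[\Delta h]=\Delta b+2(\sigma I-mb). \tag{4}
$$

For a family of admissible functions, the volume satisfies $V'=\int h_t\det b$.

Given such a family, put $F=h-h_t$, so that $Y-Y_t=\nabla F+Fx$. Any parametrization of the hypersurfaces has the form $X=Y(\nu,t)$, and hence

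$$X_t=X-F\nu+(b\,\nu_t-\nabla F).$$

The tangential part of (1) is therefore the ordinary differential equation $\nu_t=b^{-1}\nabla F$ on the compact manifold $S$. It determines $X$ uniquely from $h$ and $X_0$. With $G(x,s)=f(x)s/\varphi(s)$, the normal part is

$$
h_t=h-\frac{\eta\,G(x,h)}{\det b},\qquad h(\cdot,0)=h_0. \tag{5}
$$

Equation (5) gives $V'=nV-\eta\int G(x,h)$. For the $\eta$ in (1) we get $V\equiv V_0:=V(0)$, so

$$
\eta=\frac{nV_0}{\int G(x,h)}. \tag{6}
$$

Conversely, (5) and (6) give $V'=n(V-V_0)$, and again $V\equiv V_0$. It thus suffices to study (5)–(6). From now on, a *solution* means a smooth admissible solution of (5)–(6).

**Lemma 1 (standard parabolic theory).**

(a) *Every smooth admissible $h_0$ is the initial value of a unique solution on a maximal interval $[0,T)$, with $T>0$.*

(b) *If $h$ and the $\lambda_i$ stay between positive constants on $[0,T)$, then each space-time derivative of $h$ is bounded on $S\times[0,T)$, and $T=\infty$.*

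The proof is in the appendix.

## 3. The curvature estimate

This section uses neither symmetry nor (H).

**Proposition 2.** *Let $h$ be a solution on $[0,T)$ with $R^{-1}\le h\le R$. Then $C^{-1}\le\lambda_i\le C$, where $C$ depends only on $n,f,\varphi,h_0$ and $R$.*

*Proof.* Below, $c$ and $C$ denote positive constants with this dependence. We have $F>0$, and (5) reads

$$
\log F+\log\det b=\ell,\qquad\text{where }\ \ell:=\log\eta+\log G(x,h). \tag{7}
$$

Since $|\nabla h|\le R$, the chain rule and (6) give

$$
|\ell|+|\nabla\ell|\le C,\qquad |\Delta\ell|\le C(1+|\Delta h|),\qquad |\ell_t|\le C\max_S|h_t(\cdot,t)|. \tag{8}
$$

The linearization of the left side of (7) is

$$
Lu=\frac{u-u_t}{F}+b^{ij}u_{ij}+Hu .
$$

It satisfies $Lh=n$. We compute at a point where $b$ is diagonal.

**The numerator.** Differentiating (7) in $t$ gives $Lh_t=\ell_t$. Applying $\Delta$ to (7) gives

$$
\Delta\ell=\frac{\Delta F}{F}+b^{ij}\Delta b_{ij}-\frac{|\nabla F|^2}{F^2}-\sum_{i,j,k}\frac{(\nabla_kb_{ij})^2}{\lambda_i\lambda_j}.
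$$

By (4) and the Cauchy–Schwarz inequality $\sigma H\ge m^2$,

$$
L(\Delta h)=\frac{\Delta F}{F}+b^{ij}\Delta b_{ij}+2(\sigma H-m^2)\ \ge\ \Delta\ell .
$$

Hence the positive function $W=\sigma+F=\Delta h-h_t+nh$ satisfies

$$
LW\ge\Delta\ell-\ell_t . \tag{9}
$$

**The denominator.** By (3), $b^{ij}Y_{ij}=\nabla\log\det b-mx$. Also $(Y-Y_t)/F=\nabla\log F+x$. Therefore

$$LY=\nabla\ell+(1-m)x+HY .$$

Apply the chain rule to $r=|Y|$, using $Y_i=\lambda_ie_i$ and $r^2-h_i^2\ge h^2$:

$$
Lr=\frac{\langle Y,LY\rangle}{r}+\sum_i\lambda_i\,\frac{r^2-h_i^2}{r^3}\ \ge\ -C+rH+\frac{h^2}{r^3}\,\sigma .
$$

Put $v=h-r/(2R^2)$. Then $1/(2R)\le v\le R$ and

$$
Lv\le C-c\,(H+\sigma). \tag{10}
$$

**The maximum principle.** Fix $T'<T$, and let $Q$ be the maximum of $W/v$ on $S\times[0,T']$. We claim that $Q\le C$. We may assume that $Q\ge1$ and that it is attained at a point $(x_0,t_0)$ with $t_0>0$.

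Throughout $S\times[0,T']$ we have $|\Delta h|+|h_t|\le W+nh\le CQ$. So (8) and (9) give $LW\ge-CQ$.

The function $u=W-Qv$ is nonpositive and vanishes at $(x_0,t_0)$. At that point $u_t\ge0$ and $\nabla^2u\le0$, so $Lu\le0$. By (10),

$$
-CQ\ \le\ LW\ \le\ Q\,Lv\ \le\ Q\bigl(C-c(H+\sigma)\bigr). \tag{11}
$$

Thus $H+\sigma\le C$ at $(x_0,t_0)$. At the same point, $F=e^\ell/\det b\le CH^m\le C$. Hence $Q=(\sigma+F)/v\le C$, as claimed.

Since $T'$ was arbitrary, $F+\lambda_1+\dots+\lambda_m\le C$ on $S\times[0,T)$. On the other hand, $F\lambda_1\cdots\lambda_m=e^\ell\ge c$. So each factor lies between positive constants. ∎

## 4. The energy and the $C^0$ estimate

Let

$$\Phi(s)=\int_1^s\frac{d\tau}{\varphi(\tau)},\qquad E(t)=\int f\,\Phi(h).$$

Equation (5) says that $f/\varphi(h)=\eta^{-1}(1-h_t/h)\det b$. Since $\int h_t\det b=V'=0$,

$$
E'=\int\frac{f\,h_t}{\varphi(h)}=-\frac1\eta\int\frac{h_t^2}{h}\det b\ \le\ 0. \tag{12}
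$$

**Proposition 3.** *Assume (H), and let $h$ be an even solution on $[0,T)$. Then $R^{-1}\le h\le R$ on $S\times[0,T)$ for some $R$.*

*Proof.* Let $\Omega$ be the body enclosed by $M_t$, and $\Omega^\circ$ its polar body. We first recall an elementary weak form of the Blaschke–Santaló inequality. Among matrices with columns $p_1,\dots,p_n\in\Omega$, choose $A$ with $|\det A|$ maximal. Cramer's rule gives $\Omega\subset A[-1,1]^n$. Since $\pm p_i\in\Omega$, we also have $A^{\mathsf T}\Omega^\circ\subset[-1,1]^n$. Thus $|\Omega||\Omega^\circ|\le4^n$, and

$$
\int h^{-n}=n|\Omega^\circ|\le\frac{n4^n}{V_0}. \tag{13}
$$

Suppose that $h_j=h(\cdot,t_j)$ has maximum $R_j\to\infty$, attained at $z_j\in S$. Passing to a subsequence, assume $z_j\to z$. The points $\pm R_jz_j$ lie on $M_{t_j}$, so

$$h_j(x)\ge R_j|\langle x,z_j\rangle|\to\infty\qquad\text{for all }x\notin z^\perp .$$

By (H), for each $\delta>0$ the function $\Phi(s)+\delta s^{-n}$ is bounded below on $(0,\infty)$. Write $\Phi(\infty)=\sup\Phi\in(0,\infty]$. Fatou's lemma, (12) and (13) give

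$$
\Phi(\infty)\int f\ \le\ \liminf_{j\to\infty}\int f\,\bigl(\Phi(h_j)+\delta h_j^{-n}\bigr)\ \le\ E(0)+\delta\,\frac{n4^n}{V_0}\max f .
$$

Letting $\delta\to0$ yields $\Phi(\infty)\int f\le\int f\,\Phi(h_0)$. This is impossible because $\Phi$ is strictly increasing. So $h$ is bounded above.

By symmetry, $\Omega$ lies in a box with one side $2\min h$ and the others $2\max h$. Thus $V_0\le2^n(\min h)(\max h)^{n-1}$, which gives the lower bound. ∎

## 5. Proof of the Theorem

Let $h$ be the maximal solution from Lemma 1(a). Since $f$ and $h_0$ are even, $h(-x,t)$ is a solution with the same initial value, so $h$ is even. By Propositions 3 and 2, $h$ and the $\lambda_i$ stay between positive constants. By Lemma 1(b), $T=\infty$ and all derivatives of $h$ are bounded.

By Section 2, this gives a solution of (1) for all time. Any other smooth solution agrees with it for as long as that solution is uniformly convex and encloses the origin. These conditions are open and our solution never loses them, so the two agree throughout.

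The energy $E$ is bounded below, so (12) shows that $t\mapsto\int h_t^2$ is integrable on $[0,\infty)$. This function has bounded derivative, and therefore tends to $0$.

Let $t_j\to\infty$. By Arzelà–Ascoli, along a subsequence $h(\cdot,t_j)\to h_\infty$ in $C^\infty(S)$, with $h_\infty$ even and admissible. By (6), $\eta(t_j)\to\eta_\infty\in(0,\infty)$. Passing to the limit in (5) in $L^2(S)$ gives

$$0=h_\infty-\frac{\eta_\infty\, f\,h_\infty}{\varphi(h_\infty)\det b[h_\infty]} .$$

This is (2) with $\gamma=1/\eta_\infty$. ∎

**Remark.** In (H), "tends to zero" cannot be weakened to "stays bounded". For $\varphi(s)=s^{n+1}$ the limit in (H) is $1/n$. In this case Chou and Wang [CW] showed that a smooth admissible solution of (2) satisfies $\int h^{-n}\langle\nabla f,\xi\rangle=0$ for every field $\xi(x)=Bx-\langle Bx,x\rangle x$, where $B$ is a constant matrix. For $f=1+x_1^2$ we may take $\xi=\nabla f$, so no such solution exists.

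## Appendix. Proof of Lemma 1

Here $C^{k+\alpha}$ denotes the parabolic Hölder space, in which a time derivative counts twice. We use two classical results.

**Schauder theory** [K2]. Consider a linear uniformly parabolic equation on $S\times[0,\tau]$ with coefficients and right side in $C^{k+\alpha}$ and with smooth initial data. It has a unique solution in $C^{k+2+\alpha}$, whose norm is bounded in terms of the data. Away from $t=0$, the supremum of the absolute value of the solution can replace the norm of the initial data in this bound.

**The Evans–Krylov estimate** [K1, W]. Let $\Psi$ be a concave, uniformly elliptic function on symmetric matrices. Let $u$ be a smooth solution of

$$u_t=a(y,t)\Psi(D^2u)+g(y,t)\quad\text{in } B_1\times(-\tau,0],$$

where $a$ and $g$ are Lipschitz and $\inf a>0$. Then $u$ is bounded in $C^{2+\alpha}(B_{1/2}\times(-\tau/2,0])$ for some $\alpha\in(0,1)$. The exponent and the bound depend only on the dimension, $\tau$, $\Psi$, $\inf a$, $\sup|u|$ and the Lipschitz norms of $a$ and $g$.

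*Bootstrapping.* Suppose that an admissible $h\in C^{k+\alpha}$, $k\ge2$, solves (5)–(6). Then $\eta\in C^{k+\alpha}$ by (6). Since $\eta$ does not depend on $x$, the difference quotients of $h$ along rotations of $S$ solve linear uniformly parabolic equations. Their coefficients and right sides are bounded in $C^{k-2+\alpha}$. Schauder theory gives $\nabla h\in C^{k+\alpha}$, and then (5) gives $h\in C^{k+1+\alpha}$. So $C^{2+\alpha}$ solutions with smooth initial data are smooth, and uniform $C^{2+\alpha}$ bounds, together with uniform admissibility, give uniform bounds on all derivatives.

*Proof of (a).* Let $N(h)$ be the right side of (5), with $\eta$ given by (6), and put $P(h)=h_t-N(h)$. The derivative of $P$ at an admissible function has the form

$$
u\mapsto u_t-a^{ij}u_{ij}-Zu,\qquad (a^{ij})>0,\qquad |Zu(x,t)|\le C\max_S|u(\cdot,t)|. \tag{14}
$$

Here $Zu=q_0u+q_1\int q_2u$ for certain functions $q_i(x,t)$.

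Any operator satisfying (14) is injective on functions vanishing at $t=0$. Indeed, if it annihilates $u$, then at a positive maximum of $e^{-\mu t}|u|$ we get $\mu|u|\le C|u|$, which is false for $\mu>C$. Admissible functions form a convex set. Integrating the derivative of $P$ along the segment between two solutions shows that their difference is annihilated by an operator satisfying (14). This proves uniqueness.

For existence, choose $\tau>0$ so that $\bar h=h_0+tN(h_0)$ is admissible on $[0,\tau]$. Regard $P$ as a $C^1$ map from a neighbourhood of $\bar h$ in $\{h\in C^{2+\alpha}:h(\cdot,0)=h_0\}$ to $C^\alpha$. Its derivative at $\bar h$ is injective, and $Z:C^{2+\alpha}\to C^\alpha$ is compact. By Schauder theory and the Fredholm alternative, the derivative is an isomorphism.

The function $g=P(\bar h)$ is smooth and vanishes at $t=0$. The functions $g_\delta(x,t)=g(x,\max\{t-\delta,0\})$ vanish for $t\le\delta$ and converge to $g$ in $C^\alpha$ as $\delta\to0$. For small $\delta$, the inverse function theorem gives an admissible $h$ with $P(h)=g_\delta$. This $h$ solves (5)–(6) on $[0,\delta]$, and it is smooth there by bootstrapping.

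*Proof of (b).* The hypotheses and (5)–(6) bound $\nabla h$, $h_t$, $\eta^{\pm1}$ and $\eta'$. Fix $e\in S$. For $y\in e^\perp$ with $|y|\le1$, put

$$w=\sqrt{1+|y|^2},\qquad x=\frac{e+y}{w},\qquad u(y,t)=w\,h(x,t).$$

Then $\det b=w^{n+1}\det D^2u$, and $D^2u$ stays in a fixed compact set $\mathcal C$ of positive definite matrices. Equation (5) becomes

$$u_t=-\frac{a}{\det D^2u}+u,\qquad a=w^{-n}\eta\,G(x,h).$$

Both $a$ and $u$ are uniformly Lipschitz, and $a$ is bounded below by a positive constant.

The function $A\mapsto-1/\det A=-e^{-\log\det A}$ is concave on positive definite matrices. The infimum $\Psi$ of its tangent affine functions at points of $\mathcal C$ agrees with it on $\mathcal C$. Moreover, $\Psi$ is concave and uniformly elliptic on all symmetric matrices.

Fix $t_1\in(0,T)$. The Evans–Krylov estimate on time intervals of length $t_1$ gives a uniform $C^{2+\alpha}$ bound for $h$ on $S\times[t_1,T)$. Bootstrapping then bounds all derivatives. If $T$ were finite, $h$ would extend smoothly and admissibly to $t=T$, and (a) would continue it further. So $T=\infty$. ∎
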